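\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title{A Short Proof of the Loss of Ellipticity for Generalised
Monge-Amp\`ere Equations on Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Ghosh proved that, in dimension and rank at least three, the
Monge-Amp\`ere, $\sigma_k$ ($k\ge3$), $J$ and small-volume dHYM equations on
vector bundles can lose ellipticity at a point along a path of solutions
issuing from the trivial one. We obtain all four results from a single
two-parameter family of curvature forms, on which each equation reduces to
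$4q(a)=q(b)$ for a cubic polynomial $q$. The argument treats the dHYM equation
directly and covers every supercritical phase. We also shorten the proof that
the $\sigma_2$ equation preserves ellipticity.
\end{abstract}

\section{Introduction}

Yau's solution of the Calabi conjecture \cite{Yau} rests on the continuity
method, and the method rests in turn on a fact of linear algebra: a
semipositive $(1,1)$-form whose top power is a volume form is positive. Because
of this, the Monge-Amp\`ere equation stays elliptic along a path of solutions
which starts at a K\"ahler form. In the Donaldson-Uhlenbeck-Yau theorem
\cite{Donaldson,UY} the issue does not arise, since the Hermitian-Einstein
equation is elliptic at every metric.

Several fully nonlinear equations on vector bundles combine features of these
two problems \cite{Pingali,ZZ,Takahashi,CY,DMS}, and one would like to know
whether the same linear algebra is available for them. Ballal and Pingali
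\cite{BP} showed that, at a point and in rank at least three, MA-semipositive
solutions of the vector bundle Monge-Amp\`ere equation need not be MA-positive.
Chen and Ghosh \cite{CG} then showed that ellipticity itself can be lost, even
in the connected component of the trivial solution. See \cite{CZ} for a
discussion of how these pointwise results bear on the global theory. The purpose
of this paper is to give a simpler proof of the theorems of Chen and Ghosh.

We first recall the equations. Let $E$ be a holomorphic vector bundle of rank
$r$ over a compact K\"ahler manifold $(X,\omega)$ of dimension $n$. Let $F_H$ be
the Chern curvature of a Hermitian metric $H$ on $E$, and put $\Theta=\ii F_H$.
Given a volume form $\eta$ and $k\le n$, the $\sigma_k$ equation \cite{ZZ} is
\[
\Theta^k\wedge\omega^{n-k}=\eta\otimes\Id .
\]
The case $k=n$ is the vector bundle Monge-Amp\`ere (vbMA) equation
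\cite{Pingali}. Given $c>0$, the vector bundle $J$-equation \cite{Takahashi} is
\[
c\,\Theta^n-\Theta^{n-1}\wedge\omega=0 .
\]
Given a phase $\hat\theta$, the deformed Hermitian-Yang-Mills (dHYM) equation
\cite{CY} is
\[
\mathrm{Im}\big(e^{-\ii\hat\theta}(\omega\otimes\Id-F_H)^n\big)=0 .
\]
As in \cite{CG}, we study these equations at one point $x_0\in X$. A
\emph{trivial solution} is a solution of the form $\Theta=\rho\,\omega\otimes\Id$
with $\rho\in\mathbb R$. We take $\rho>0$ for the first three equations, and
$\rho=\tan(\hat\theta/n)$ for the dHYM equation with $|\hat\theta|<n\pi/2$. These
solutions are elliptic. We say that an equation \emph{loses ellipticity} if there
is a continuous path of solutions $\Theta_t$ at $x_0$, $t\in[0,1]$, such that
$\Theta_0$ is the trivial solution and $\Theta_1$ is not elliptic. The data
$\omega,\eta,c,\hat\theta$ are fixed along the path.

The following four statements contain Theorems 1.1, 1.2, 1.4 and 1.3 of
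\cite{CG}.

\begin{thm}\label{thmvbma}
If $n\ge3$ and $r\ge3$, the vbMA equation loses ellipticity.
\end{thm}

\begin{thm}\label{thmsigma}
If $n\ge k\ge3$ and $r\ge3$, the $\sigma_k$ equation loses ellipticity. For the
$\sigma_2$ equation, in any dimension $n\ge2$ and any rank, every solution in the
connected component of the trivial solution is elliptic. The same holds for the
component of any solution satisfying condition $E$ (Definition
\ref{defelliptic}).
\end{thm}

\begin{thm}\label{thmj}
If $n\ge3$ and $r\ge3$, the vector bundle $J$-equation loses ellipticity.
\end{thm}

\begin{thm}\label{thmdhym}
If $n\ge3$ and $r\ge3$, the dHYM equation loses ellipticity for every phase with
$|\hat\theta|<n\pi/2$ and $\hat\theta\ne\pm n\pi/6$.
\end{thm}

\begin{remark}
Theorem \ref{thmdhym} covers the whole supercritical range
$(n-2)\pi/2<\hat\theta<n\pi/2$. It is proved in \cite{CG} near the small-volume
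limit, that is, for $\hat\theta=n\pi/2-\epsilon\theta$ and
$\omega=\frac{\epsilon\theta}{n}\tilde\omega$ with $\theta>0$ fixed and
$\epsilon>0$ small. Here it is enough that $\epsilon\theta<n\pi/3$. In this
notation the trivial solution is
$\frac{\epsilon\theta}{n}\cot(\frac{\epsilon\theta}{n})\,\tilde\omega\otimes\Id$.
\end{remark}

The proof in \cite{CG} uses an ansatz with twelve functions of $t$. These are
chosen by hand for the vbMA equation and again for the $J$-equation, and the
other two equations are reached through the implicit function theorem. We keep
three ideas from that paper: to work in a block of dimension and rank three whose
off-diagonal coefficients are multiples of matrix units, to test the symbol on a
diagonal matrix unit, and to fill the remaining directions with scalars.

The simplification comes from making the block $U(3)$-invariant. It is then a
combination of the K\"ahler form and the matrix
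$N=(\ii\,dz^i\wedge d\bar z^j)_{i,j\le3}$. The equation becomes one scalar
relation, and a kernel element of the symbol can be read off. The form $N$ is
classical: it is the curvature of the universal quotient bundle
$T\mathbb P^3(-1)$ \cite[Chapter V]{Demailly}. Homogeneous bundles such as
$T\mathbb P^n$ are also a familiar source of solutions to these equations (cf.\
\cite{Pingali,Takahashi,COS}). What is new here is the use of $N$ to destroy
ellipticity. No result of the cited papers is needed in the proofs.

Section \ref{secprelim} fixes notation. Section \ref{secvbma} contains the basic
computation and the proof of Theorem \ref{thmvbma}. Section \ref{secgeneral}
proves the first part of Theorem \ref{thmsigma} together with Theorems \ref{thmj}
and \ref{thmdhym}. Section \ref{secsigma2} treats the $\sigma_2$ equation.

\section{Preliminaries}\label{secprelim}

Put $e_{ij}=\ii\,dz^i\wedge d\bar z^j$, and choose holomorphic coordinates
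centred at $x_0$ with $\omega(x_0)=\sum_ie_{ii}$. In a unitary frame at $x_0$,
\[
\Theta=\sum_{i,j=1}^n\Theta_{ij}\,e_{ij},\qquad \Theta_{ij}^*=\Theta_{ji},
\]
where the $\Theta_{ij}$ are $r\times r$ matrices. Every such form occurs as
$\ii F_H(x_0)$: take $H=\exp(-\sum\Theta_{ij}z^i\bar z^j)$ in a holomorphic frame
near $x_0$, and glue it to a fixed metric by a cutoff function. A path of forms
thus gives a path of metrics, so we work only with forms. Scalar forms of even
degree commute with all matrix-valued forms. We often omit $\wedge$ and $\Id$.

For a real polynomial $f(x)=\sum_{j=0}^nf_jx^j$, set
\[
P_f(\Theta)=\sum_{j=0}^nf_j\,\Theta^j\omega^{n-j}.
\]
Each term is Hermitian, and $\omega-F_H=\omega+\ii\,\Theta$. Hence each of our
equations reads $P_f(\Theta)=0$ at $x_0$, with $f$ and the trivial solution
$\rho\,\omega$ as follows.
\[
\begin{array}{lll}
\sigma_k\text{ and vbMA:} & f(x)=x^k-\rho^k, & \eta(x_0)=\rho^k\omega^n,\\[2pt]
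J\text{-equation:} & f(x)=cx^n-x^{n-1}, & \rho=1/c,\\[2pt]
\text{dHYM:} & f(x)=\mathrm{Im}\big(e^{-\ii\hat\theta}(1+\ii x)^n\big),\quad
 & \rho=\tan(\hat\theta/n).
\end{array}
\]

Replacing $H$ by $He^{sG}$ changes $\Theta$ by $s\ii\,\bar\partial\partial_HG$ to
first order. So, up to a non-zero constant, the principal symbol of the
linearised equation at a $(1,0)$-covector $\chi$ is the map $\sigma_\chi$ on
$r\times r$ matrices given by
\[
\sigma_\chi(g)\,\omega^n=\frac{d}{ds}\Big|_{s=0}
P_f\big(\Theta+s\,g\,\ii\,\chi\wedge\bar\chi\big).
\]
This map is complex linear and preserves Hermitian matrices. Therefore it is
invertible on Hermitian matrices exactly when it is invertible on all matrices.

\begin{defn}\label{defelliptic}
A solution $\Theta$ is \emph{elliptic} if $\sigma_\chi$ is invertible for all
$\chi\ne0$. Following \cite{CG}, it satisfies \emph{condition $E$} if
$\Tr(g^*\sigma_\chi(g))>0$ for all $\chi\neq0$ and $g\ne0$.
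\end{defn}

Clearly condition $E$ implies ellipticity. At $\Theta=\rho\,\omega$ we have
$\sigma_\chi(g)=\frac1nf'(\rho)|\chi|^2g$, where $|dz^1|=1$. In each case above
$f'(\rho)>0$ (the derivatives are listed in Section \ref{secgeneral}), so the
trivial solutions satisfy condition $E$.

\section{Counterexample for the vbMA Equation}\label{secvbma}

Let $n\ge3$. Write $\omega=\omega_1+\omega_2$ with
$\omega_1=e_{11}+e_{22}+e_{33}$. Then $\omega_2^{n-2}=0$; when $n=3$ we read
$\omega_2^0=1$. Let $E_{11}$ be the matrix whose only non-zero entry is a $1$ in
position $(1,1)$. For $a,b\in\mathbb R$ define the Hermitian $3\times3$ matrices
of forms
\[
N=\begin{bmatrix}e_{11}&e_{12}&e_{13}\\ e_{21}&e_{22}&e_{23}\\
e_{31}&e_{32}&e_{33}\end{bmatrix},\qquad
\Phi_{a,b}=a\,\omega_1+(a-b)N,\qquad \gamma=E_{11}\,e_{11}.
\]

\begin{lem}\label{key}
We have
\begin{gather}
\Phi_{a,b}^{\,j}\,\omega_1^{3-j}=\frac{4a^j-b^j}{3}\,\omega_1^3\,\Id
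\qquad(j=1,2,3),\label{power}\\
\Phi_{a,b}\,\gamma=\gamma\,\Phi_{a,b}=a\,\omega_1\gamma.\label{kill}
\end{gather}
\end{lem}

\begin{proof}
Exchanging $dz^i$ and $dz^l$ gives $e_{il}e_{lm}=-e_{ll}e_{im}$. Summing over
$l\le3$, we get $N^2=-\omega_1N$, and so $N^m=(-\omega_1)^{m-1}N$ for $m\ge1$. By
the binomial theorem,
\[
\Phi_{a,b}^{\,j}=a^j\omega_1^j+(a^j-b^j)\,\omega_1^{j-1}N .
\]
Since $\omega_1^2N=\frac13\omega_1^3\,\Id$, this gives \eqref{power}. The only
possibly non-zero entries of $N\gamma$ and $\gamma N$ are $e_{i1}e_{11}$ and
$e_{11}e_{1i}$. They vanish because they repeat $d\bar z^1$ or $dz^1$. This gives
\eqref{kill}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvbma}]
First let $r=3$ and $\Theta=\Phi_{a,b}+\rho\,\omega_2$. By \eqref{power},
\[
\Theta^n=\binom n3\Phi_{a,b}^3(\rho\,\omega_2)^{n-3}
=\rho^{n-3}\,\frac{4a^3-b^3}{3}\,\omega^n\,\Id .
\]
So $a=(1-t)\rho$ and $b=\sqrt[3]{4a^3-3\rho^3}$ (the real cube root) define a
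continuous path of solutions of $\Theta^n=\rho^n\omega^n\Id$, starting at
$\rho\,\omega$. At $t=1$ we have $a=0$, and \eqref{kill} gives
\[
\sigma_{dz^1}(E_{11})\,\omega^n=\sum_{j=0}^{n-1}\Theta^j\gamma\,\Theta^{n-1-j}
=n(\rho\,\omega_2)^{n-1}\gamma=0 .
\]
For $r>3$, take the direct sum of this path with $\rho\,\omega\,\Id_{r-3}$.
\end{proof}

\begin{remark}
For $n=r=3$ the path ends at a positive multiple of $N$. In particular, the
homogeneous metric on $T\mathbb P^3(-1)$ is a global solution of the vbMA
equation which is elliptic at no point. The expression $4a^j-b^j$ reflects the
Euler sequence
$0\to\mathcal O(-1)\to\mathcal O^{\oplus4}\to T\mathbb P^3(-1)\to0$.
\end{remark}

\section{Counterexamples for the $\sigma_k$, $J$ and dHYM Equations}
\label{secgeneral}

For the other equations, the cubic $x^3-\rho^3$ underlying the last proof is
replaced by another cubic. The next lemma supplies the path.

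\begin{lem}\label{path}
Let $q$ be a real polynomial of degree three such that $q(0)=0$, $q'(0)\ne0$, and
$q'$ has a real zero. Then there are continuous functions
$a,b:[0,1]\to\mathbb R$ with
\[
a(0)=b(0)=0,\qquad 4q(a(t))=q(b(t)),\qquad q'(a(1))=0 .
\]
\end{lem}

\begin{proof}
Let $I$ be the closure of the component of $\{q'\ne0\}$ which contains $0$. Then
$\partial I$ consists of one or two zeros of $q'$. The polynomial $q$ maps $I$
homeomorphically onto a closed interval $W$, which has $0$ in its interior and
boundary $q(\partial I)$. Since $q$ has odd degree, the set
$\{x\in\mathbb R: q(x)/4\in\partial W\}$ is finite and non-empty. Let $b_1$ be an
element of least absolute value. By the intermediate value theorem,
$q(tb_1)/4\in W$ for all $t\in[0,1]$. Take $b(t)=tb_1$ and
$a(t)=(q|_I)^{-1}\big(q(tb_1)/4\big)$.
\end{proof}

\begin{thm}\label{general}
Let $n,r\ge3$. Let $f$ be a real polynomial of degree at most $n$ such that $f'$
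has only real zeros. Let $\rho$ be a real zero of $f$ with $f'(\rho)\ne0$ and
$f'''(\rho)\ne0$. Then there is a continuous path of solutions of $P_f(\Theta)=0$
from $\rho\,\omega\,\Id$ to a solution with $\sigma_{dz^1}(E_{11})=0$.
\end{thm}

\begin{proof}
Taking a direct sum with $\rho\,\omega\,\Id_{r-3}$ as before, we may assume
$r=3$. Let $\Phi$ be a matrix of $(1,1)$-forms involving only the first three
coordinates. Then $\Phi^4=0$, and Taylor's formula at $\rho$ gives
\begin{equation}\label{taylor}
P_f(\rho\,\omega+\Phi)=\sum_{j=1}^3\frac{f^{(j)}(\rho)}{j!}\,\Phi^j\omega^{n-j}
=\sum_{j=1}^3q_j\,\Phi^j\omega_1^{3-j}\omega_2^{n-3},
\qquad q_j=\binom{n-j}{3-j}\frac{f^{(j)}(\rho)}{j!}.
\end{equation}
Put $q(x)=q_1x+q_2x^2+q_3x^3$, and note that $q_1q_3\ne0$. Let
$\Theta=\rho\,\omega+\Phi_{a,b}$. We apply \eqref{taylor} to $\Phi_{a,b}$ and use
\eqref{power}. Then we apply it to $\Phi_{a,b}+s\gamma$, differentiate at $s=0$
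and use \eqref{kill}. The results are
\[
P_f(\Theta)=\frac{4q(a)-q(b)}{3}\,\omega_1^3\,\omega_2^{n-3}\,\Id,\qquad
\sigma_{dz^1}(E_{11})\,\omega^n=q'(a)\,\gamma\,\omega_1^2\,\omega_2^{n-3}.
\]
So Lemma \ref{path} provides the required path, once we know that $q'$ has a real
zero.

This last fact is Laguerre's classical inequality for $f'$, whose proof we
include. Let $x_1,\dots,x_m$ be the zeros of $f'$ with multiplicity, so that
$m\le n-1$, and put $u_i=1/(\rho-x_i)\in\mathbb R$. At $\rho$ we have
$f''=f'\sum u_i$ and $f'''=f'\big((\sum u_i)^2-\sum u_i^2\big)$. Hence the
discriminant of $q'$ is
\[
(n-2)\Big((n-2)f''(\rho)^2-(n-1)f'(\rho)f'''(\rho)\Big)
=(n-2)f'(\rho)^2\Big((n-1)\sum u_i^2-\big(\textstyle\sum u_i\big)^2\Big).
\]
It is non-negative by the Cauchy-Schwarz inequality.
\end{proof}

It remains to check the hypotheses on $f$ for each equation.

\begin{proof}[Proof of Theorem \ref{thmsigma} for $k\ge3$]
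The only zero of $f'=kx^{k-1}$ is $0$. Also $f'(\rho)=k\rho^{k-1}$ and
$f'''(\rho)=k(k-1)(k-2)\rho^{k-3}$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmj}]
The zeros of $f'=x^{n-2}(ncx-n+1)$ are real. Also $f'(\rho)=\rho^{n-2}$ and
$f'''(\rho)=3(n-1)(n-2)\rho^{n-4}$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdhym}]
We have
\[
f'(x)=\frac n2\Big(e^{-\ii\hat\theta}(1+\ii x)^{n-1}
+e^{\ii\hat\theta}(1-\ii x)^{n-1}\Big).
\]
A complex zero of $f'$ therefore satisfies $|1+\ii x|=|1-\ii x|$, and so is real.
Put $\varphi=\hat\theta/n\in(-\frac\pi2,\frac\pi2)$. Then
$1+\ii\rho=e^{\ii\varphi}\sec\varphi$, which gives $f(\rho)=0$ and
\[
f'(\rho)=n\sec^{n-2}\varphi>0,\qquad
f'''(\rho)=-n(n-1)(n-2)\sec^{n-3}\varphi\,\cos3\varphi .
\]
The last number is non-zero because $\varphi\ne\pm\pi/6$.
\end{proof}

\begin{remark}
Some restriction on the phase is necessary. For $n=3$ and $\hat\theta=\pi/2$ we
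get $f=3x^2-1$, so the dHYM equation is a $\sigma_2$ equation.
\end{remark}

\section{Ellipticity Preservation for the $\sigma_2$ Equation}\label{secsigma2}

As in \cite{CG}, condition $E$ for this equation amounts to the positivity of a
partial trace $S$ of $\Theta$. We observe that the equation makes $S$ invertible,
by a matrix form of the familiar identity
$(\sum\lambda_i)^2=\sum\lambda_i^2+2\sigma_2(\lambda)$.

\begin{proof}[Proof of Theorem \ref{thmsigma} for $k=2$]
Fix a unit covector $\chi$, and choose the coordinates so that $\chi=dz^1$. Put
$T=\sum_i\Theta_{ii}$ and $S=T-\Theta_{11}$. The identity
$n(n-1)\,e_{ij}e_{lm}\,\omega^{n-2}
=(\delta_{ij}\delta_{lm}-\delta_{im}\delta_{jl})\,\omega^n$ gives
\[
n(n-1)\,\Theta^2\omega^{n-2}
=\Big(T^2-\sum_{i,j}\Theta_{ij}^*\Theta_{ij}\Big)\omega^n,
\qquad n(n-1)\,\sigma_\chi(g)=Sg+gS .
\]
Now $\Tr\big(g^*(Sg+gS)\big)=\Tr\big(S(gg^*+g^*g)\big)$. This is positive for all
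$g\ne0$ if $S>0$, and the converse follows by taking $g=vv^*$. So condition $E$
says that $S>0$ for every unit $\chi$.

If $\Theta$ is a solution, then $\Theta^2\omega^{n-2}$ is positive definite.
Hence for every vector $v\ne0$,
\[
|Tv|^2>\sum_{i,j}|\Theta_{ij}v|^2\ge|\Theta_{11}v|^2 ,
\]
and so $Sv\ne0$. Thus the Hermitian matrix $S$ is invertible at every solution,
and its signature is constant on each connected component of the set of
solutions. If one solution satisfies condition $E$, as the trivial solution does,
then so do all solutions in its component. In particular they are all elliptic.
\end{proof}

\begin{remark}
The $\sigma_2$ statement is proved in \cite{CG} for paths whose initial point
satisfies condition $E$, as it is here. This hypothesis cannot be weakened to
ellipticity. Let $n=3$, $r=2$ and $\Theta=\mathrm{diag}(\omega,-\alpha)$, where
$\alpha=\lambda(e_{11}+e_{22})+\frac{3-\lambda^2}{2\lambda}e_{33}$ and
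$1\le\lambda\le4$. Then $\Theta^2\omega=\omega^3\,\Id$, and
$S=\mathrm{diag}(2,-s)$ with $s$ depending on $\lambda$ and $\chi$. The
eigenvalues of $g\mapsto Sg+gS$ are $4$, $2-s$ and $-2s$. For $\lambda=4$ we have
$s\ge19/8$ for all unit $\chi$, so $\Theta$ is elliptic. For $\lambda=1$ we have
$s=2$, so it is not.
\end{remark}

\end{document}
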